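\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{ex}[prop]{Example}
\newtheorem{rem}[prop]{Remark}
\newcommand{\tens}{\otimes}
\newcommand{\eps}{\epsilon}
\newcommand{\id}{{\rm id}}
\newcommand{\Mat}{{\rm Mat}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\sw}[1]{{}_{(#1)}}
\newenvironment{pf}{\noindent{\sl Proof.}\ }{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\large\bf EVERY CROSSED PRODUCT IS STABLY\\[4pt] A CROSSED PRODUCT BY A COALGEBRA}\\[14pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract} Brzezi\'nski described the algebra structures on $M\tens V$ that extend an algebra $M$, and constructed a special class of them, the crossed products by a coalgebra. We prove a converse. If $E=M\tens V$ is any such algebra and $\dim V=n$, then $\Mat_n(E)$ is a cleft crossed product of $\Mat_n(M)$, with trivial cocycle, by every $n$-dimensional coalgebra that has a group-like element. Matrices of size $m$ give a trivial cocycle for all $E$ exactly when $n\mid m$. For a scalar cocycle the condition is $n\mid m^2$, apart from ten families of pairs $(n,m)$, and we show that exceptions occur. For arbitrary cocycles one needs $2m^2\geq n$, so the passage to matrices cannot be avoided.
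\end{quote}

\section{Introduction}

Crossed products by a coalgebra were introduced in \cite{Brz:cro} as a common generalisation of Hopf crossed products \cite{DoiTak}, \cite{BlaMon} and of trivial coalgebra bundles \cite{BrzMa:coa}. That paper contains two constructions. The first \cite[Proposition~2.1]{Brz:cro} accounts for every algebra $E$ which has a left basis containing $1$ over a subalgebra $M$. The second \cite[Proposition~2.2]{Brz:cro} is the special case governed by a coalgebra $C$, two entwining maps $\psi$, $\psi^C$ and a cocycle. The first construction has since been generalised, and the changes of basis in it have been described \cite{Pan:inv}, \cite{Pan:equ}, \cite{FGR}. Cleft extensions without the map $\psi^C$ were studied in \cite{Brz:mod}. As far as we know, it has not been determined how much of the first construction is reached by the second. In the Hopf case an invertible cocycle can be removed by passing to matrices. This follows from the duality theorems of \cite{CohMon}, \cite{BlaMon}, and its analytic counterpart is the stabilisation trick of \cite{PacRae}. These results suggested our approach, but they depend on a group or Hopf algebra symmetry and on the invertibility of the cocycle, and a general $E$ has neither.

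In this paper we show that the two constructions have the same scope up to matrices. The main result, Proposition~\ref{main}, holds over any field and for any coalgebra of the right dimension with a group-like element, and the resulting crossed product is cleft with trivial cocycle. It also shows that every crossed product is stably a twisted tensor product in the sense of \cite{CSV}. Infinite rank is covered by using infinite matrices. In Section~3 we find the possible sizes $m$ of the matrices for rank $n$. The answer is $n\mid m$ for the trivial cocycle. For scalar cocycles it is $n\mid m^2$ when $M$ is semilocal and the field is infinite, and also for arbitrary $M$ outside ten explicit families of pairs $(n,m)$. Section~4 contains two examples. One shows that the divisibility condition is not always sufficient. The other shows that no choice of coalgebra and cocycle can bring $m$ below $\sqrt{n/2}$. What remains undecided is stated in Remark~\ref{open}.

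We work over an arbitrary field $k$. Algebras are associative, unital and non-zero, and $\Mat_m(E)$ is the algebra of $m\times m$ matrices over $E$. Elements of $E^m$ are written as rows. For a coalgebra $C$ we write $\Delta c=c\sw1\tens c\sw2$, and $\eps$ is the counit. If $\Phi$ is a linear map from $C$ to an algebra, then $\Phi^{-1}$ always means its convolution inverse. An algebra $M$ is semilocal if it is artinian modulo its Jacobson radical.

\section{Stabilisation of Crossed Products}

We call an extension of algebras $M\subset E$ a {\em crossed product of rank $n$} if $E$ has a basis $v_1=1,v_2,\ldots,v_n$ as a left $M$-module, and we write $V$ for the $k$-span of this basis. These are exactly the algebras $M\tens V$ of \cite[Proposition~2.1]{Brz:cro} with $\dim V=n$.

Next we recall the second construction of \cite{Brz:cro}. {\em Entwining data} $(P,C,\psi,e,\psi^C)$ consist of an algebra $P$, a coalgebra $C$ with a group-like element $e$, and two linear maps. The map $\psi:C\tens P\to P\tens C$, $c\tens u\mapsto u_\alpha\tens c^\alpha$, satisfies
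\begin{gather}
\psi(c\tens uv)=u_\alpha v_\beta\tens c^{\alpha\beta},\qquad \psi(c\tens 1)=1\tens c, \label{entA}\\
u_\alpha\tens\Delta(c^\alpha)=u_{\alpha\beta}\tens c\sw1^{\,\beta}\tens c\sw2^{\,\alpha},\qquad u_\alpha\eps(c^\alpha)=\eps(c)u. \label{entB}
\end{gather}
The map $\psi^C:C\tens C\to C\tens C$, $b\tens c\mapsto c_A\tens b^A$, satisfies (\ref{entB}) with $C$ in place of $P$, and $\psi^C(e\tens c)=\Delta c$. Put $B=\{x\in P\mid\psi(e\tens x)=x\tens e\}$. A {\em crossed product of $B$ by $C$} is the space $B\tens C$ with the product
\[
(x\tens b)(y\tens c)=x\,\rho(b\sw1,y_\alpha)\,\sigma(b\sw2^{\,\alpha}\sw1,c_A)\tens b\sw2^{\,\alpha}\sw2^{\,A},
\]
where $\rho:C\tens P\to P$ and the {\em cocycle} $\sigma:C\tens C\to B$ satisfy the normalisation and associativity conditions of \cite[Proposition~2.2]{Brz:cro}. We apply the same name to any extension of $B$ isomorphic to this one over $B$. We need only the following consequences of those conditions. The algebra $B$ embeds as $B\tens e$, one has $(x\tens e)(1\tens c)=x\tens c$, and
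\begin{equation}
(1\tens b)(1\tens c)=\sigma(b\sw1,c_A)\tens b\sw2^{\,A},\qquad \sigma(e,c)=\sigma(c,e)=\eps(c). \label{sig}
\end{equation}
The cocycle is {\em scalar} if its values lie in $k$, and {\em trivial} if $\sigma=\eps\tens\eps$.

Suppose that $\Phi:C\to P$ is convolution invertible, $\Phi(e)=1$, and
\begin{equation}
\psi\circ(\id\tens\Phi)=(\Phi\tens\id)\circ\psi^C. \label{cov}
\end{equation}
By \cite[Example~2.7]{Brz:cro}, the map $x\tens c\mapsto x\Phi(c)$ then identifies $P$ with the crossed product of $B$ by $C$ given by
\begin{equation}
\rho(c,u)=\Phi(c\sw1)u_\alpha\Phi^{-1}(c\sw2^{\,\alpha}),\qquad
\sigma(b,c)=\Phi(b\sw1)\Phi(c_A)\Phi^{-1}(b\sw2^{\,A}). \label{cleft}
\end{equation}
Such a crossed product is called {\em cleft}.

The first lemma is a case of the canonical entwining of \cite{BrzHaj}, see also \cite[Proposition~2.3]{Brz:mod}. We include the short proof.

\begin{lemma}\label{entw}
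Let $B\subset P$ be an extension, $C$ a coalgebra with a group-like element $e$, and $\Phi:C\to P$ a convolution invertible map such that $\Phi(e)=1$ and $B\tens C\to P$, $x\tens c\mapsto x\Phi(c)$, is bijective. Define
\[
\delta(x\Phi(c))=x\Phi(c\sw1)\tens c\sw2,\qquad
\psi(c\tens u)=\Phi^{-1}(c\sw1)\,\delta(\Phi(c\sw2)u).
\]
Then $\psi$ satisfies (\ref{entA}) and (\ref{entB}), $\psi(e\tens u)=\delta(u)$, and $B=\{x\in P\mid\delta(x)=x\tens e\}$.
\end{lemma}
\begin{pf}
The map $\delta$ is a left $B$-linear coaction, and the last two assertions are immediate. Write $\delta(p)=p\sw0\tens p\sw1$. Taking $p=x\Phi(c)$ one sees that $\delta(pu)=p\sw0\psi(p\sw1\tens u)$ for all $p,u\in P$. Hence
\begin{align*}
\Phi(c\sw1)\psi(c\sw2\tens uv)&=\delta(\Phi(c)uv)=\Phi(c\sw1)u_\alpha v_\beta\tens c\sw2^{\,\alpha\beta},\\
\Phi(c\sw1)u_\alpha\tens\Delta(c\sw2^{\,\alpha})&=(\delta\tens\id)\delta(\Phi(c)u)=\Phi(c\sw1)u_{\alpha\beta}\tens c\sw2^{\,\beta}\tens c\sw3^{\,\alpha}.
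\end{align*}
Convolution with $\Phi^{-1}$ on the left gives the first equalities of (\ref{entA}) and (\ref{entB}). The other two follow directly from the definition of $\psi$.
\end{pf}

We say that $P$ {\em factorises as} $B\tens R$ if $R$ is embedded in $P$ as a subalgebra and the multiplication $B\tens R\to P$ is bijective. In other words, $P$ is a twisted tensor product of $B$ and $R$.

\begin{lemma}\label{fact}
Let $B\subset P$ be an extension.

(a) If $P$ is a crossed product of $B$ by $C$ with scalar cocycle, then $P$ factorises as $B\tens R$ with $\dim R=\dim C$. If the cocycle is trivial, then $R$ has a character.

(b) If $P$ factorises as $B\tens R$, then $P$ is a cleft crossed product of $B$ by some coalgebra, with scalar cocycle.

(c) Let $C$ be a coalgebra with a group-like element $e$. Let $R_C$ be the algebra $ke\oplus\ker\eps$ with unit $e$ and $(\ker\eps)^2=0$. If $P$ factorises as $B\tens R_C$, then $P$ is a cleft crossed product of $B$ by $C$ with trivial cocycle.
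\end{lemma}
\begin{pf}
(a) By (\ref{sig}), $R=1\tens C$ is a subalgebra, and $\eps$ sends the product of $b,c\in R$ to $\sigma(b,c)$.

For (b) and (c), suppose first that $\Phi:C\to R$ is a linear bijection, convolution invertible in $\Hom(C,R)$, with $\Phi(e)=1$. The map $\psi$ of Lemma~\ref{entw} sends $C\tens R$ into $R\tens C$. Therefore (\ref{cov}) defines a unique map $\psi^C$. It inherits (\ref{entB}) from $\psi$, and $\psi^C(e\tens c)=\Delta c$ because $\delta(\Phi(c))=\Phi(c\sw1)\tens c\sw2$. So $P$ is a cleft crossed product. By (\ref{cleft}) its cocycle has values in $B\cap R=k$.

In (b) let $C$ be the space $R$, with $e=1$ group-like and with $\Delta w=w\tens e+e\tens w$ for all $w$ in a fixed complement of $ke$. In (c) the coalgebra is given. In both cases let $\Phi$ be the identity map. The convolution square of $\Phi-\eps$ vanishes, so $\Phi$ is convolution invertible. In (c), $\eps$ is a character of $R_C$ and $\eps\circ\Phi=\eps\circ\Phi^{-1}=\eps$. Applying it to (\ref{cleft}) gives $\sigma(b,c)=\eps(c_A)\eps(b^A)=\eps(b)\eps(c)$.
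\end{pf}

Factorisations of matrix algebras can be read off from bimodules. Let $M\subset E$ be an extension, $R$ an algebra and $X$ an $(E,R)$-bimodule. We call $x_1,\ldots,x_m\in X$ a {\em common basis} if it is a basis of the left $E$-module $X$, and also a basis of the $(M,R)$-bimodule $X$. The second condition means that the map
\begin{equation}
M^m\tens R\to X,\qquad (a_1,\ldots,a_m)\tens r\mapsto\sum_i a_ix_ir \label{bibasis}
\end{equation}
is bijective.

\begin{lemma}\label{common}
$\Mat_m(E)$ factorises as $\Mat_m(M)\tens R$ if and only if some $(E,R)$-bimodule has a common basis of $m$ elements.
\end{lemma}
\begin{pf}
An $(E,R)$-bimodule with a chosen $E$-basis of $m$ elements is the same thing as an algebra map $j:R\to\Mat_m(E)$, acting on $E^m$ from the right. The map $\Mat_m(M)\tens R\to\Mat_m(E)$, $a\tens r\mapsto aj(r)$, is the direct sum of $m$ copies of (\ref{bibasis}), one for each row. If it is bijective, then $j$ is injective.
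\end{pf}

We can now prove the main result.

\begin{prop}\label{main}
Let $M\subset E$ be a crossed product of rank $n$, and let $m$ be a multiple of $n$.

(a) $\Mat_m(E)$ factorises as $\Mat_m(M)\tens R$ for every algebra $R$ of dimension $n$.

(b) For every coalgebra $C$ of dimension $n$ with a group-like element, $\Mat_m(E)$ is a cleft crossed product of $\Mat_m(M)$ by $C$ with trivial cocycle.
\end{prop}
\begin{pf}
Choose a basis $r_1=1,r_2,\ldots,r_n$ of $R$. In the bimodule $X=E\tens R$ put
\[
x_1=1\tens1,\qquad x_i=v_i\tens1+1\tens r_i\quad(2\leq i\leq n).
\]
The elements $1\tens r_i$ form an $E$-basis of $X$, and the elements $v_i\tens1$ form an $(M,R)$-basis. For $i\geq2$ we have
\[
x_i-v_ix_1=1\tens r_i,\qquad x_i-x_1r_i=v_i\tens1.
\]
Thus $x_1,\ldots,x_n$ is obtained from each of these bases by elementary transformations, and it is a common basis. The direct sum of $m/n$ copies of $X$ has a common basis of $m$ elements. Now (a) follows from Lemma~\ref{common}, and (b) follows from (a) and Lemma~\ref{fact}(c).
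\end{pf}

\begin{ex}\rm
For $m=n$ the cleaving map in (b) is explicit. Let $r_2,\ldots,r_n$ be a basis of $\ker\eps$. Then $x_ir_j=v_i(x_j-v_jx_1)$ for $j\geq2$. So $\Phi(r_j)$ is the matrix whose $j$-th column has the entries $v_i$, whose first column has the entries $-v_iv_j$, and whose other columns vanish. For $E=M\oplus Mv$ this gives
\[
\Mat_2(E)=\Mat_2(M)\oplus\Mat_2(M)\,w,\qquad
w=\begin{pmatrix}-v&1\\-v^2&v\end{pmatrix},\qquad w^2=0.
\]
At the other extreme, for $M=k$ and $E=k^n$, part (a) concerns factorisations of $\Mat_n(k)^n$. Different factorisations involving matrix algebras, in which $\Mat_n(k)$ is the total algebra, appear in \cite{BrzMa:geo} and \cite{AGGV}.
\end{ex}

\begin{rem}\rm
No information is lost in Proposition~\ref{main}. An isomorphism $\Mat_m(E)\to\Mat_m(E')$ which is the identity on $\Mat_m(M)$ fixes the matrix units. Hence it comes from an isomorphism $E\to E'$ which is the identity on $M$, that is, from an equivalence of crossed products in the sense of \cite{FGR}.
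\end{rem}

We conclude the section by characterising the stable crossed products by a coalgebra among all extensions, and by treating infinite rank. For an infinite set $I$, let $\Mat_I(E)$ be the algebra of $I\times I$ matrices with finitely many non-zero entries in each row.

\begin{prop}\label{general}
Let $M\subset E$ be any extension, and let $C$ be a coalgebra of finite dimension $n\geq2$ with a group-like element.

(a) $\Mat_m(E)$ is a crossed product of $\Mat_m(M)$ by $C$ for some finite $m$ if and only if $(E/M)^l\cong M^{l(n-1)}$ as left $M$-modules for some $l\geq1$.

(b) If $E/M$ is a non-zero free left $M$-module of rank at most $|I|$, then $\Mat_I(E)$ is a crossed product of $\Mat_I(M)$ by $C$.

In both cases the crossed product can be taken cleft with trivial cocycle.
\end{prop}
\begin{pf}
(a) As left $\Mat_l(M)$-modules, $\Mat_l(E)/\Mat_l(M)\cong\Hom_M(M^l,(E/M)^l)$. By Morita theory this module is free of rank $n-1$ exactly when $(E/M)^l\cong M^{l(n-1)}$. So the condition is necessary, with $l=m$. If it holds, then $\Mat_l(M)\subset\Mat_l(E)$ is a crossed product of rank $n$, and Proposition~\ref{main} applies with $m=nl$.

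(b) Let $F=M^{(I)}$. Then $\Mat_I(E)=\Hom_M(F,E^{(I)})$ and $E^{(I)}\cong F\oplus(E/M)^{(I)}$. The last summand is free of rank $|I|$, so it is isomorphic to $F^{n-1}$. Thus $\Mat_I(M)\subset\Mat_I(E)$ is a crossed product of rank $n$. Apply Proposition~\ref{main}, and identify $\Mat_n(\Mat_I(E))$ with $\Mat_I(E)$ by means of a bijection $\{1,\ldots,n\}\times I\to I$.
\end{pf}

\section{The Size of the Matrices}

Smaller matrices can be used if the second factor has no characters. We call a finite-dimensional algebra $R$ {\em split} if its quotient by the radical $J$ is a product of matrix algebras over $k$.

\begin{prop}\label{which}
Let $R$ be an algebra of dimension $n$ whose simple modules have dimensions $d_1,\ldots,d_t$. Let $m\geq1$ and put $q_i=md_i/n$.

(a) If $\Mat_m(k(z))$ factorises as $\Mat_m(k(z^n))\tens R$, then all $q_i$ are integers.

(b) Suppose that $R$ is split and that all $q_i$ are integers. Let $M\subset E$ be a crossed product of rank $n$. Then $\Mat_m(E)$ factorises as $\Mat_m(M)\tens R$ in each of the following cases:

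\quad(i) $k$ is infinite and $M$ is semilocal;

\quad(ii) $q_i\geq2$ for all $i$, with $k$ and $M$ arbitrary.
\end{prop}
\begin{pf}
(a) Let $X$ be the bimodule of Lemma~\ref{common}, and let $S$ be a simple left $R$-module of dimension $d_i$. Then $X\tens_RS$ is a vector space over $k(z)$. By (\ref{bibasis}) its dimension over $k(z^n)$ is $md_i$. Hence $n\mid md_i$.

(b) We may assume that $n\geq2$. Then $d_i<n$, because $d_i^2\leq n$. We first reduce the assertion to a problem about a single matrix.

Let $Q_i$ be the projective cover of the $i$-th simple right module, so that $R\cong\bigoplus_iQ_i^{d_i}$, and put $Y=\bigoplus_iQ_i^{q_i}$. Then $Y^n\cong R^m$ and $\dim Y=m$. The bimodule $X=E\tens Y$ is free of rank $m$ over $E$. It is also free of rank $m$ as an $(M,R)$-bimodule, since $X\cong M\tens Y^n$. As $J$ is nilpotent, $m$ elements of $X$ form an $(M,R)$-basis provided their images form an $(M,R/J)$-basis of $X/XJ$.

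We have $Y/YJ=\bigoplus_i(k^{d_i})^{q_i}$. Hence $X/XJ=E^h$, where $h=\sum_iq_id_i\leq m$, and the coordinates are indexed by triples $(i,j,\ell)$ with $j\leq d_i$ and $\ell\leq q_i$. We write $m$ elements of $X/XJ$ as the rows of an $m\times h$ matrix $G$ over $E$. The columns $(i,j,1),\ldots,(i,j,q_i)$ form the {\em strip} $(i,j)$. The intersection of a row with this strip is an element of $E^{q_i}$, which we call a {\em cell of type $i$}. There are $md_i=nq_i$ cells of type $i$. The matrix unit $e_{jj'}$ of the $i$-th factor of $R/J$ moves the strip $(i,j)$ to the strip $(i,j')$ and kills the other strips. Therefore the rows of $G$ form an $(M,R/J)$-basis if and only if
\begin{itemize}
\item[(A)] for each $i$, the cells of type $i$ form a basis of the left $M$-module $E^{q_i}$.
\end{itemize}
Suppose that in addition, for some ordering of the columns,
\begin{itemize}
\item[(B)] the first $h$ rows of $G$ form an invertible matrix $G'$ over $E$.
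\end{itemize}
Let $G''$ consist of the other rows. Lift the basis of $Y/YJ$ to $Y$ and append a basis of $YJ$. In these coordinates the rows of the invertible matrix
\[
\begin{pmatrix}G'&0\\G''&1\end{pmatrix}\in\Mat_m(E)
\]
form a common basis of $X$. By Lemma~\ref{common} it thus suffices to find $G$ satisfying (A) and (B).

{\em Case (i).} Choose $G_1$ with entries in $V$ such that its cells of type $i$ form a $k$-basis of $V^{q_i}$ for every $i$. Let $G_0$ be the $h\times h$ identity matrix followed by zero rows, and put $G=G_1+\lambda G_0$ with $\lambda\in k$. The cells of type $i$ of $G$ lie in $V^{q_i}$. Their determinant is a polynomial in $\lambda$ which does not vanish at $0$. So (A) holds for all but finitely many $\lambda$.

Right multiplication by $G'=\lambda+G_1'$ on $E^h\cong M^{hn}$ is left $M$-linear. It is given by a matrix $\lambda+Z$ over $M$, with $Z$ independent of $\lambda$. Modulo the Jacobson radical of $M$, the matrix $Z$ acts on a module of finite length, and the kernels of the maps $\lambda+Z$ are independent submodules. Thus, for all but finitely many $\lambda$, the matrix $\lambda+Z$ is invertible modulo the radical, and hence invertible. This gives (B).

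{\em Case (ii).} Let $D=\sum_id_i$ be the number of strips. Order the columns so that the first columns of the strips are those numbered $1,\ldots,D$. We call the diagonal positions $(l,l)$ with $D<l\leq h$ {\em free}. A cell contains at most one free position, and this is never its first place. We claim that the cells of type $i$ can be divided into {\em levels} $1,\ldots,q_i$, of $n$ cells each, in such a way that
\begin{itemize}
\item[($\alpha$)] a cell whose $(\ell+1)$-th place is free has level $\ell$;
\item[($\beta$)] all cells of level one lie below the $D$-th row.
\end{itemize}
Condition ($\alpha$) prescribes $d_i<n$ cells for each level $\ell<q_i$, and all of them lie below the $D$-th row. Put $a=q_i-2\geq0$. The number of cells of type $i$ available for level one is then $(m-D-a)d_i$. Since all $q_j\geq2$, we have $m\geq h\geq2D+a$, and in particular $m\geq a+2$. Hence
\[
m-D-a\;\geq\;\frac{m-a}{2}\;\geq\;\frac{m}{a+2}=\frac{n}{d_i},
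\]
where the second inequality is equivalent to $a(m-a-2)\geq0$. So level one can be filled. The remaining cells complete the other levels, and the claim is proved.

Now we fill in $G$. For each type and each level $\ell$, put $v_1,\ldots,v_n$ in the $\ell$-th places of the $n$ cells of that level. In level one of type $i$, put $v_1=1$ in a cell $z_i$ with no free position, which is possible because $d_i<n$. Put $1$ in the positions $(l,l)$ with $l\leq D$. Put elements $y_l\in E$, still to be chosen, in the free positions, and put $0$ everywhere else. By ($\alpha$) and ($\beta$) no position is filled twice, $z_i=(1,0,\ldots,0)$, and the upper left $D\times D$ block of $G$ is the identity.

Subtract $z_i$ from each cell of type $i$ which contains a position $(l,l)$ with $l\leq D$. After this, every cell of level $\ell$ has zeros in its first $\ell-1$ places, while the $\ell$-th places of the cells of level $\ell$ run through a basis of $E$. So the cells of type $i$ form a basis of $E^{q_i}$, and (A) holds whatever the $y_l$ are.

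Finally we choose $y_{D+1},\ldots,y_h$ in turn. Suppose that the upper left $l\times l$ block of $G$ is
\[
\begin{pmatrix}U&b\\c&y_l\end{pmatrix}
\]
with $U$ invertible. Then $y_l=1+cU^{-1}b$ makes this block invertible. For $l=h$ we obtain (B).
\end{pf}

In the next proposition $\Sigma=\{1,2,3,5,6,7,10,11,14,15\}$.

\begin{prop}\label{size}
Let $m,n\geq1$.

(a) $\Mat_m(E)$ is a crossed product of $\Mat_m(M)$ by a coalgebra with trivial cocycle, for every crossed product $M\subset E$ of rank $n$, if and only if $n\mid m$.

(b) Let $k$ be infinite. Then $\Mat_m(E)$ is a crossed product of $\Mat_m(M)$ by a coalgebra with scalar cocycle, for every crossed product $M\subset E$ of rank $n$ with $M$ semilocal, if and only if $n\mid m^2$.

(c) The equivalence in (b) holds for every field $k$ and without any condition on $M$, provided $(n,m)$ is not of the form $(sd^2,sd)$ with $s\in\Sigma$ and $d\geq2$.

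Whenever these conditions hold, the crossed products can be taken cleft.
\end{prop}
\begin{pf}
For necessity take $M=k(z^n)$ and $E=k(z)$. Lemma~\ref{fact}(a) gives a factorisation $\Mat_m(M)\tens R$, and comparing dimensions over $M$ gives $\dim R=n$. If the cocycle is trivial, then $R$ has a module of dimension one, so $n\mid m$ by Proposition~\ref{which}(a). Together with Proposition~\ref{main} this proves (a).

If the cocycle is only scalar, extend scalars to the algebraic closure $\bar k$. This replaces $k(z^n)\subset k(z)$ by $\bar k(z^n)\subset\bar k(z)$, so we may assume $k=\bar k$. The simple $R$-bimodules then have dimensions $d_id_j$. A composition series of $R$ gives $n=\sum_{i,j}c_{ij}d_id_j$ with integers $c_{ij}$. Therefore $m^2/n=\sum_{i,j}c_{ij}q_iq_j$, which is an integer by Proposition~\ref{which}(a).

Conversely, write $n=sd^2$ with $s$ square-free. Then $n\mid m^2$ means that $m=qsd$ for an integer $q$. By Lemma~\ref{fact}(b) it is enough to find a factorisation. For $R=\Mat_d(k)^s$ all $q_i$ are equal to $q$. So Proposition~\ref{which}(b) proves (b), and it proves (c) when $q\geq2$. If $d=1$, then $n\mid m$ and Proposition~\ref{main} applies.

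There remains the case $q=1$, $s\notin\Sigma$. The non-negative integers which are not sums of the numbers $4$, $6$, $9$ are $1,2,3,5,7,11$. As $s$ is square-free and $s\notin\Sigma$, the number $s-13$ is such a sum, possibly empty. The algebra $R'=\Mat_2(k)\times\Mat_3(k)$ has dimension $13$ and has bimodules of dimensions $4$, $6$ and $9$. Hence it has a bimodule $W$ of dimension $s-13$. Give $R'\oplus W$ the product in which $W^2=0$, and put $R=\Mat_d(R'\oplus W)$. This is a split algebra of dimension $n$ with simple modules of dimensions $2d$ and $3d$. So $q_1=2$ and $q_2=3$, and case (ii) of Proposition~\ref{which}(b) applies.
\end{pf}

In particular, square-free rank $n$ requires matrices of size $n$ for a scalar cocycle, while for rank $d^2$ size $2d$ always suffices.

\section{Two Obstructions}

Our first example shows that the proviso in Proposition~\ref{size}(c) cannot be dropped.

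\begin{ex}\label{charp}
Suppose that the characteristic of $k$ is a prime dividing $m$, and let $n=m^2$. There is a crossed product $M\subset E$ of rank $n$ such that $\Mat_m(E)$ is not a crossed product of $\Mat_m(M)$ by any coalgebra with scalar cocycle.
\end{ex}
\begin{pf}
Let $E'=k\langle v_2,\ldots,v_n\rangle$ be the free algebra, and let $M'$ be the span of the words of even length. Then $v_1=1,v_2,\ldots,v_n$ is a left $M'$-basis of $E'$. Take
\[
M=k(z^n)\times M'\;\subset\;E=k(z)\times E'.
\]
Suppose that $\Mat_m(E)$ factorises as $\Mat_m(M)\tens R$. Then both components factorise with the same $R$, and $\dim R=n$. As before we may assume that $k$ is algebraically closed. By Proposition~\ref{which}(a), $m$ divides the dimension of every simple $R$-module. Therefore $R\cong\Mat_m(k)$.

The bimodule of Lemma~\ref{common} for the second component is then $X=Q\tens k^m$, where $Q$ is a left $E'$-module with $Q^m\cong E'^m$. Finitely generated projective modules over a free algebra are free of unique rank \cite{Cohn}, so $Q\cong E'$. The common basis thus consists of the rows of a matrix $g\in GL_m(E')$. As in condition (A) above, the $n$ entries of $g$ form a left $M'$-basis of $E'$.

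Let $I$ be the span of the words of length at least two. Then $E'/I=k\tens_{M'}E'$, so the entries of $g$ form a $k$-basis of $E'/I$. Write $g\equiv\sum_ag_av_a$ modulo $I$, with $g_a\in\Mat_m(k)$. It follows that $g_1,\ldots,g_n$ is a basis of $\Mat_m(k)$. Also $g_1$ is invertible, being the constant term of $g$.

Now let the variables commute. The determinant of $g$ is a unit of the polynomial ring, so it is constant. The vanishing of its linear term gives ${\rm tr}(g_1^{-1}g_a)=0$ for $a\geq2$. Moreover ${\rm tr}(g_1^{-1}g_1)=m=0$. Thus the non-zero functional ${\rm tr}(g_1^{-1}\,\cdot\,)$ vanishes on a basis, which is a contradiction. Lemma~\ref{fact}(a) completes the proof.
\end{pf}

The second example applies to all coalgebras, all entwining data and all cocycles. Let $n\geq2$, let $N$ be a vector space of dimension $r=n-1$, and put $K=\Hom(N\tens N,N)$. Let
\begin{equation}
M=k\oplus K^*,\quad (K^*)^2=0,\qquad E=M\tens(k\oplus N). \label{univ}
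\end{equation}
We make $E$ an algebra in which $M$ is central and the product of $x,y\in N$ is the element of $K^*\tens N$ given by $\kappa\mapsto\kappa(x,y)$. Products of three elements of $N$ vanish, so $E$ is associative. It is a crossed product of rank $n$ over the finite-dimensional local algebra $M$.

\begin{prop}\label{lower}
Let $M\subset E$ be as in (\ref{univ}). If $\Mat_m(E)$ is a crossed product of $\Mat_m(M)$ by a coalgebra, then $2m^2\geq n$. If this crossed product is cleft, then $m^2\geq n-1$.
\end{prop}
\begin{pf}
Let $C$ be the coalgebra, and let $\Phi(c)\in\Mat_m(E)$ correspond to $1\tens c$. Counting dimensions gives $\dim C=n$. By (\ref{sig}),
\begin{equation}
\Phi(b)\Phi(c)=\sigma(b\sw1,c_A)\Phi(b\sw2^{\,A}). \label{prodphi}
\end{equation}

Put $L=k[t]/(t^2)$. Each $\kappa\in K$ defines an algebra map $M\to L$, which sends $\xi\in K^*$ to $\xi(\kappa)t$. It specialises $E$ to $E_\kappa=L\tens(k\oplus N)$, where $xy=t\kappa(x,y)$ for $x,y\in N$. After this specialisation
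\[
\Phi=\Phi_0+t\Phi_\kappa,\qquad\sigma=\sigma_0+t\sigma_\kappa .
\]
Here $\Phi_0,\Phi_\kappa$ have values in $\Mat_m(k\oplus N)$, and $\sigma_0,\sigma_\kappa$ have values in $\Mat_m(k)$. The maps $\Phi_0,\sigma_0$ do not depend on $\kappa$, while $\Phi_\kappa,\sigma_\kappa$ are linear in $\kappa$. The map
\[
\Theta_0:\Mat_m(k)\tens C\to\Mat_m(k\oplus N),\qquad a\tens c\mapsto a\Phi_0(c),
\]
is bijective, being a specialisation of an isomorphism of $M$-modules. We denote by a bar the algebra map which kills $N$ and fixes the coefficients. Consider the subspace
\[
K_0=\{\kappa\in K\mid\bar\Phi_\kappa=0,\ \sigma_\kappa=0\}.
\]
We estimate its codimension from both sides.

Since $\Phi(e)=1$ and $\sigma(e,c)=\sigma(c,e)=\eps(c)$, the maps $\Phi_\kappa$ and $\sigma_\kappa$ vanish whenever an argument is $e$. Hence
\begin{equation}
{\rm codim}\,K_0\leq m^2r+m^2r^2. \label{up1}
\end{equation}
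In the cleft case apply the bar to (\ref{cleft}). This gives $\sigma(b,c)=\bar\Phi(b\sw1)\bar\Phi(c_A)\bar\Phi^{-1}(b\sw2^{\,A})$. If $\bar\Phi$ does not involve $t$, then neither does its convolution inverse. So $\bar\Phi_\kappa=0$ implies $\sigma_\kappa=0$, and
\begin{equation}
{\rm codim}\,K_0\leq m^2r. \label{up2}
\end{equation}

For the opposite estimate let $C'=\ker\bar\Phi_0$, so that $\dim C'\geq n-m^2$. Let $N'\subset N$ be spanned by the entries of the matrices $\Phi_0(c)$, $c\in C'$. The map $\Theta_0$ embeds $\Mat_m(k)\tens C'$ in $\Mat_m(N')$. Hence $\dim N'\geq n-m^2$. We claim that every $\kappa\in K_0$ vanishes on $N\tens N'$.

Take $\kappa\in K_0$, $c\in C'$ and $x\in\Mat_m(N)$. Write $x=\sum_\nu a_\nu\Phi_0(b_\nu)$ with $a_\nu\in\Mat_m(k)$, and put $\tilde x=\sum_\nu a_\nu\Phi(b_\nu)\in\Mat_m(E_\kappa)$. As $\bar\Phi_\kappa=0$, both $\tilde x$ and $\Phi(c)$ have entries in $L\tens N$. Therefore
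\begin{equation}
(\tilde x\,\Phi(c))_{ij}=t\sum_l\kappa\bigl(x_{il},\Phi_0(c)_{lj}\bigr). \label{entry}
\end{equation}
On the other hand $\sigma_\kappa=0$. So (\ref{prodphi}) shows that $\tilde x\,\Phi(c)$ is the image under $a\tens b\mapsto a\Phi(b)$ of
\[
w=\sum_\nu a_\nu\,\sigma_0(b_\nu\sw1,c_A)\tens b_\nu\sw2^{\,A}\in\Mat_m(k)\tens C.
\]
Reducing modulo $t$ and using (\ref{entry}) we get $\Theta_0(w)=0$. Hence $w=0$, and all the entries (\ref{entry}) vanish. Taking for $x$ the matrices with a single non-zero entry proves the claim. Consequently
\[
{\rm codim}\,K_0\geq r^2\dim N'\geq r^2(n-m^2).
\]

Combining this with (\ref{up1}) gives $rn\leq m^2(2r+1)$. Since $2n>2r+1$, it follows that $2m^2>r$, that is, $2m^2\geq n$. Combining it with (\ref{up2}) gives $rn\leq m^2(r+1)=m^2n$, that is, $m^2\geq n-1$.
\end{pf}

Taking $m=1$ we see that, for every $n\geq3$, the algebra (\ref{univ}) is not a crossed product of $M$ by any coalgebra. Nevertheless Lemma~\ref{entw} applies to it, with $C=ke\oplus N$ and all elements of $N$ primitive. So it is a cleft extension in the wider sense of \cite{Brz:mod}. The existence of $\psi^C$ is therefore a real restriction on an extension, and Proposition~\ref{main} shows that this restriction disappears after passing to matrices.

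\begin{rem}\label{open}\rm
Let $n=d^2$ with $d\geq2$, and let $k$ be infinite. By Propositions~\ref{size}(b) and~\ref{lower}, the least size which makes every crossed product of rank $n$ over a semilocal algebra cleft is exactly $d$, even if arbitrary cocycles are allowed. Over arbitrary algebras it lies between $d$ and $2d$.

Two questions are not settled here. First, for the pairs $(n,m)=(sd^2,sd)$ with $s\in\Sigma$ and $d\geq2$, we do not know whether a scalar cocycle can be achieved over every algebra $M$, except in the case of Example~\ref{charp}. Second, if $n$ has no large square factor, we do not know whether non-scalar cocycles allow sizes smaller than those of Proposition~\ref{size}, down to the order $\sqrt n$ of Proposition~\ref{lower}.
\end{rem}

\end{document}
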